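# A SHORT PROOF OF THE HÖRMANDER TYPE THEOREM FOR MULTILINEAR PSEUDO-DIFFERENTIAL OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Heo, Hong and Yang proved that an $n$-linear pseudo-differential operator maps $h^{p_1}\times\cdots\times h^{p_n}$ into $L^p$ when its symbol has $L^2$-Sobolev regularity in the frequency variables and one derivative in the spatial variable. We give a short proof of their theorem in its full range. The symbol is treated as one more factor of a paraproduct, and a single pointwise inequality controls all the resulting terms. The same proof allows a square-Dini condition in place of the spatial derivative. An example shows that the range of exponents cannot be enlarged, which answers a question of those authors.

## 1. INTRODUCTION AND STATEMENT OF MAIN RESULTS

Fix integers $n,d\ge1$. A bounded measurable function $\mathbf m$ on $\mathbb R^d\times(\mathbb R^d)^n$ is the symbol of the operator

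$$\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x):=\int_{(\mathbb R^d)^n}e^{2\pi i x\cdot(\xi_1+\cdots+\xi_n)}\,\mathbf m(x,\vec\xi)\prod_{i=1}^n\widehat{f_i}(\xi_i)\,d\vec\xi,\qquad f_i\in\mathscr S(\mathbb R^d).$$

We are concerned with symbols whose dyadic pieces are bounded in the Sobolev space $L^2_s=L^2_s((\mathbb R^d)^n)$. Throughout, $0<p_1,\dots,p_n<\infty$, $1/p=1/p_1+\cdots+1/p_n$, and

$$\mathrm B_n(\alpha):=\Big\{(x_1,\dots,x_n)\in(0,\infty)^n:\ \sum_{i=1}^n\max(x_i,1/2)<\alpha\Big\}.$$

Let $\widehat\Phi$ be a smooth function on $(\mathbb R^d)^n$, supported in $|\vec\xi|<1$ and equal to $1$ on $|\vec\xi|\le1/2$. Put $\widehat\Psi:=\widehat\Phi-\widehat\Phi(2\,\cdot)$, so that $\widehat\Psi$ is supported in $1/4\le|\vec\xi|\le1$.

### 1.1. Symbols that do not depend on $x$

For $n=1$, multiplier theorems with a Sobolev condition are due to Hörmander [9] on $L^p$ and to Calderón–Torchinsky [3] on the Hardy spaces $H^p$. Tomita [18] began the multilinear theory, and Lee et al. obtained the following result, which we quote only for comparison.

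**Theorem A** ([12]). Suppose that $s>nd/2$ and $\sup_{j\in\mathbb Z}\|\mathbf m(2^j\,\cdot)\widehat\Psi\|_{L^2_s}<\infty$. If $(\frac1{p_1},\dots,\frac1{p_n})\in\mathrm B_n(\frac sd+\frac12)$, then $\mathrm T_{\mathbf m}$ maps $H^{p_1}\times\cdots\times H^{p_n}$ into $L^p$.

### 1.2. Symbols that depend on $x$

For linear symbols with pointwise estimates in $\xi$, Coifman–Meyer [4] showed that a modulus of continuity $\omega$ in $x$ with $\int_0^1\omega(t)^2\,dt/t<\infty$ gives $L^p$ bounds for $1<p<\infty$. Bilinear versions are in [4, 13]. Marschall [14] treated linear symbols of limited smoothness in both variables. Bai–Xu–Zhu [1] recently studied bilinear analogues of his classes, on spaces of positive smoothness with exponents greater than $1$.

**The local Hardy space.** Fix $\varphi\in\mathscr S(\mathbb R^d)$ with $\widehat\varphi=1$ on $|\xi|\le1$ and $\widehat\varphi=0$ on $|\xi|\ge2$. Goldberg's space $h^p$ [6] is defined by the quasi-norm

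$$\|f\|_{h^p}:=\Big\|\sup_{0<t\le1}\big|t^{-d}\varphi(\cdot/t)*f\big|\Big\|_{L^p}.$$

Other choices of $\varphi$ give equivalent quasi-norms. This space contains $\mathscr S$, and it equals $L^p$ when $p>1$.

The rescaled dyadic pieces of the symbol are

$$\sigma_0(x,\vec\xi):=\mathbf m(x,\vec\xi)\widehat\Phi(\vec\xi),\qquad \sigma_j(x,\vec\xi):=\mathbf m(x,2^j\vec\xi)\widehat\Psi(\vec\xi)\quad(j\ge1),$$

and we set

$$\|\mathbf m\|_{\mathscr L^2_{s,\delta}}:=\sup_{j\ge0}\,\sup_{x\in\mathbb R^d}\sum_{|\alpha|\le1}2^{-j\delta|\alpha|}\|\partial_x^\alpha\sigma_j(x,\cdot)\|_{L^2_s}.\tag{1.1}$$

Our purpose is to give a simple proof of the main theorem of Heo, Hong and Yang.

**Theorem 1.1** ([8, Theorem 1.2]). *Let $0\le\delta<1$, $s>nd/2$ and $(\frac1{p_1},\dots,\frac1{p_n})\in\mathrm B_n(\frac sd)$. Then, for all $f_1,\dots,f_n\in\mathscr S(\mathbb R^d)$,*

$$\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p}\le C\,\|\mathbf m\|_{\mathscr L^2_{s,\delta}}\prod_{i=1}^n\|f_i\|_{h^{p_i}}.\tag{1.2}$$

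The proof also gives the following extension.

**Corollary 1.2.** *Let $\omega_j:=\sup_{|x-y|\le2^{-j}}\|\sigma_j(x,\cdot)-\sigma_j(y,\cdot)\|_{L^2_s}$. Theorem 1.1 remains true, with no differentiability in $x$, if $\|\mathbf m\|_{\mathscr L^2_{s,\delta}}$ is replaced by*

$$\sup_{j,x}\|\sigma_j(x,\cdot)\|_{L^2_s}+\Big(\sum_{j\ge0}\omega_j^2\Big)^{1/2}.$$

**Remark 1.**

(1) The norm (1.1) is at most the norm in [8, (1.20)]. Moving the support of $\widehat\Psi$ to $1/2\le|\vec\xi|\le2$ only shifts the index $j$ and gives an equivalent norm.

(2) The only earlier proof known to us is the one in [8]. It truncates the symbol in $x$, imports a decomposition lemma from [12], and divides the output frequencies into three ranges. These are estimated through integrations by parts and further dyadic decompositions of the kernels, and the low-frequency piece is handled separately. None of these steps is needed here. We split each of the $n+1$ factors, the symbol included, into a low and a high part. Terms with two or more high factors converge absolutely, and the other nonzero terms have spectra in dyadic annuli. The only theorems we use without proof are the textbook facts (3.1) and (3.2).

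(3) The tools are classical, and our contribution is their arrangement. The low–high splitting comes from Coifman–Meyer [4] and Bony [2], and the use of square summability for the rough part of a symbol goes back to [4]. Lemma 3.1 is a multilinear $L^2$ form of Marschall's inequality [14] (see also [10, Proposition 4.1]). Its proof combines the Cauchy–Schwarz step of [17, Chapter IV] and [18] with an absorption argument in the manner of Peetre [16]. Related maximal estimates appear in Grafakos–Park [7] and in [8, Lemma 3.7]. Lemma 3.2 is a case of the dyadic corona criterion [20]. Both lemmas are proved below.

## 2. AN EXAMPLE SHOWING SHARPNESS

In [8, Remark 3(3)] it is asked whether Theorem 1.1 extends to the range $\mathrm B_n(\frac sd+\frac12)$ of Theorem A. In fact no point can be added to $\mathrm B_n(\frac sd)$. Our example uses the familiar device of cancelling the phase with the symbol. For sharpness results on the same exponents $\max(d/p_i,d/2)$ in $S_{0,0}$ classes, see [11, 15]. The rest of the paper is independent of this section. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$.

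**Proposition 2.1.** *Let $s>nd/2$ and $(\frac1{p_1},\dots,\frac1{p_n})\notin\mathrm B_n(\frac sd)$. There is a smooth bounded symbol with $\|\mathbf m\|_{\mathscr L^2_{s,0}}<\infty$ for which (1.2) fails for every $C$.*

*Proof.* Put $I:=\{i:p_i<2\}$, $k:=n-\sharp I$ and $b:=s-dk/2$. The hypotheses give $0<b\le\sum_{i\in I}d/p_i$, so $I\ne\emptyset$. Take $\theta\in\mathscr S$ with $\theta\ge0$, $\theta(0)>0$ and $\widehat\theta$ supported in $|\xi|\le1/(4n)$. Define

$$\mathbf m(x,\vec\xi):=\langle x\rangle^{-b}\prod_{i\in I}e^{-2\pi ix\cdot\xi_i}\,\widehat\theta(\xi_i)\prod_{i\notin I}\widehat\theta(\langle x\rangle\xi_i).$$

Then $\sigma_0=\mathbf m$ and $\sigma_j=0$ for $j\ge1$. For $|\alpha|\le1$ we have $|\partial_x^\alpha\partial_{\vec\xi}^\beta\mathbf m|\lesssim\langle x\rangle^{|\beta|-b}$, and the support of $\partial_x^\alpha\mathbf m(x,\cdot)$ has measure $\lesssim\langle x\rangle^{-dk}$. Hence $\|\partial_x^\alpha\mathbf m(x,\cdot)\|_{L^2_t}\lesssim\langle x\rangle^{t-s}$ for integers $t\ge0$, and by interpolation for $t=s$. Thus (1.1) is finite with $\delta=0$.

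Let $R\ge2$, and let $0\le\chi\in C_c^\infty$ equal $1$ on $|x|\le3$. Take $f_i=\theta$ for $i\in I$, and $f_i(x)=\langle x\rangle^{-d/p_i}\chi(x/R)$ for $i\notin I$. Keeping only $|y|\le1$ in the integrals below, we obtain for $|x|\le R$

$$\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x)=\langle x\rangle^{-b}\big(\theta*\theta(0)\big)^{\sharp I}\prod_{i\notin I}\int\theta(y)f_i(x-\langle x\rangle y)\,dy\gtrsim\langle x\rangle^{-d/p}.$$

The left side of (1.2) is therefore $\gtrsim(\log R)^{1/p}$, while $\prod_i\|f_i\|_{h^{p_i}}\lesssim(\log R)^{\sum_{i\notin I}1/p_i}$. Since $I\neq\emptyset$, letting $R\to\infty$ proves the claim. □

## 3. PRELIMINARIES

**Notation 1.** The *spectrum* of a function is the support of its distributional Fourier transform. We put $\mathrm M_qg:=(\mathrm M|g|^q)^{1/q}$, where $\mathrm M$ is the Hardy–Littlewood maximal operator. With $\varphi_k:=2^{kd}\varphi(2^k\cdot)$, define

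$$S_kf:=\varphi_k*f\quad(k\ge0),\qquad S_kf:=0\quad(k<0),\qquad\Delta_k:=S_k-S_{k-1}.$$

Constants implied by $\lesssim$ and $\sim$ depend only on the dimensions, the exponents and the fixed cutoff functions.

Let $0<p<\infty$. The definition of $h^p$ and its Littlewood–Paley characterization [19, Section 2.5.8] give, for $f\in\mathscr S'(\mathbb R^d)$,

$$\Big\|\sup_k|S_kf|\Big\|_{L^p}\le\|f\|_{h^p}\sim\Big\|\Big(\sum_k|\Delta_kf|^2\Big)^{1/2}\Big\|_{L^p}.\tag{3.1}$$

The Fefferman–Stein inequality [5] states that, for $0<q<\min(p,2)$,

$$\Big\|\Big(\sum_j(\mathrm M_qg_j)^2\Big)^{1/2}\Big\|_{L^p}\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^p}.\tag{3.2}$$

**Lemma 3.1.** *Let $0<q_i\le2$ and $s>\sum_{i=1}^nd/q_i$. Let $g_1,\dots,g_n$ be bounded continuous functions with spectra in $|\xi|\le2^{j+1}$. Then, for every measurable $K$ and every $x$,*

$$\int_{(\mathbb R^d)^n}|K(\vec z)|\prod_{i=1}^n|g_i(x-2^{-j}z_i)|\,d\vec z\lesssim\|\langle\cdot\rangle^sK\|_{L^2}\prod_{i=1}^n\mathrm M_{q_i}g_i(x).$$

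*Proof.* Write $s=a_1+\cdots+a_n$ with $a_i>d/q_i$, and put $G_i(z):=\langle z\rangle^{-a_i}|g_i(x-2^{-j}z)|$. Since $\prod_i\langle z_i\rangle^{a_i}\le\langle\vec z\rangle^s$, the Cauchy–Schwarz inequality bounds the left side by $\|\langle\cdot\rangle^sK\|_{L^2}\prod_i\|G_i\|_{L^2}$.

Fix $i$ and drop it from the notation. The function $\tilde g(z):=g(x-2^{-j}z)$ has spectrum in $|\xi|\le2$, so $\tilde g=\varphi_2*\tilde g$. From $\langle z\rangle^{-a}\lesssim\langle z-y\rangle^a\langle y\rangle^{-a}$ we get $G\lesssim(\langle\cdot\rangle^a|\varphi_2|)*G$, and hence $\|G\|_{L^\infty}\lesssim\|G\|_{L^2}$. Therefore

$$\|G\|_{L^2}^2\le\|G\|_{L^\infty}^{2-q}\|G\|_{L^q}^q\lesssim\|G\|_{L^2}^{2-q}\|G\|_{L^q}^q.$$

Here $\|G\|_{L^2}$ is finite, because $g$ is bounded and $a>d/2$. It follows that

$$\|G\|_{L^2}^q\lesssim\|G\|_{L^q}^q=\int\frac{|g(x-2^{-j}z)|^q}{\langle z\rangle^{aq}}\,dz\lesssim\mathrm M(|g|^q)(x),$$

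where the last step uses $aq>d$. □

**Lemma 3.2.** *Let $0<p<\infty$. If $u_0,\dots,u_J$ are bounded and continuous, and $u_j$ has spectrum in $2^{j-3}\le|\xi|\le2^{j+1}$, then, uniformly in $J$,*

$$\Big\|\sum_ju_j\Big\|_{L^p}\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L^p}.$$

*Proof.* Put $u:=\sum_ju_j$ and fix $0<q<\min(p,2)$. We have $\Delta_ku_j=0$ unless $|j-k|\le4$. In that case $\Delta_ku_j(x)=\int K(z)u_j(x-2^{-j}z)\,dz$, where $K$ is one of finitely many fixed Schwartz functions. Lemma 3.1 with $n=1$ gives $|\Delta_ku|\lesssim\sum_{|j-k|\le4}\mathrm M_qu_j$. Since $u=S_ku$ for large $k$, (3.1) yields

$$\|u\|_{L^p}\lesssim\Big\|\Big(\sum_k|\Delta_ku|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\Big\|\Big(\sum_j(\mathrm M_qu_j)^2\Big)^{1/2}\Big\|_{L^p}.$$

Now apply (3.2). □

## 4. PROOF OF THEOREM 1.1: DECOMPOSITION INTO LOW AND HIGH FACTORS

We may assume that $\|\mathbf m\|_{\mathscr L^2_{s,\delta}}=1$. Let $\mathrm T^j_\sigma$ be the operator with symbol $\sigma(x,2^{-j}\vec\xi)$. We have $\sum_{j=0}^J\sigma_j(x,2^{-j}\vec\xi)=\mathbf m(x,\vec\xi)\widehat\Phi(2^{-J}\vec\xi)$, and the $j$-th term vanishes unless $|\vec\xi|\le2^j$. By dominated convergence, for every $x$,

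$$\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x)=\sum_{j=0}^\infty\mathrm T^j_{\sigma_j}(S_jf_1,\dots,S_jf_n)(x).\tag{4.1}$$

Fix an integer $N$ with $\varepsilon:=2^{1-N}\le1/(16n)$. Letting $S_{j-N}$ act in the variable $x$, we split $\sigma_j$ and $S_jf_i$ as follows:

$$\begin{aligned}\sigma_j^{\rm lo}&:=S_{j-N}\sigma_j,&\qquad\sigma_j^{\rm hi}&:=\sigma_j-\sigma_j^{\rm lo},\\ f_{i,j}^{\rm lo}&:=S_{j-N}f_i,&\qquad f_{i,j}^{\rm hi}&:=S_jf_i-f_{i,j}^{\rm lo}=\sum_{j-N<k\le j}\Delta_kf_i.\end{aligned}$$

Every low part has $x$-spectrum in $|\eta|\le\varepsilon2^j$, and is zero if $j<N$. For $j\ge1$, both parts of $\sigma_j$ are still supported in $1/4\le|\vec\xi|\le1$.

Regard the symbol as factor number $0$ and $S_jf_i$ as factor number $i$. By multilinearity, the $j$-th term of (4.1) equals $\sum_{E\subset\{0,\dots,n\}}u_j^E$, where $u_j^E$ is formed with the high parts of the factors in $E$ and the low parts of the others. By Fatou's lemma it suffices to prove, for each $E$ and uniformly in $J$, that

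$$\Big\|\sum_{j=0}^Ju_j^E\Big\|_{L^p}\lesssim\prod_{i=1}^n\|f_i\|_{h^{p_i}}.\tag{4.2}$$

## 5. PROOF OF THEOREM 1.1: ESTIMATES FOR THE TERMS $u_j^E$

### 5.1. A pointwise bound

The hypothesis on the exponents lets us choose $0<q_i<\min(p_i,2)$ with $\sum_id/q_i<s$. For $\nu\in\{\mathrm{lo},\mathrm{hi}\}$, put

$$b_{0,j}^\nu:=\sup_x\|\sigma_j^\nu(x,\cdot)\|_{L^2_s},\qquad b_{i,j}^\nu:=\mathrm M_{q_i}f_{i,j}^\nu\quad(1\le i\le n).$$

If $K(x,\cdot)$ is the inverse Fourier transform of $\sigma(x,\cdot)$, then $\|\langle\cdot\rangle^sK(x,\cdot)\|_{L^2}\sim\|\sigma(x,\cdot)\|_{L^2_s}$ and

$$\mathrm T^j_\sigma(g_1,\dots,g_n)(x)=\int K(x,\vec z)\prod_{i=1}^ng_i(x-2^{-j}z_i)\,d\vec z.$$

Applying Lemma 3.1 at each fixed $x$, we obtain

$$|u_j^E|\lesssim\prod_{i\in E}b_{i,j}^{\rm hi}\prod_{i\notin E}b_{i,j}^{\rm lo}.\tag{5.1}$$

We measure low parts in $\ell^\infty$ and high parts in $\ell^2$:

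$$F_i:=\sup_jb_{i,j}^{\rm lo}+\Big(\sum_j(b_{i,j}^{\rm hi})^2\Big)^{1/2}\quad(0\le i\le n),\qquad F:=F_0F_1\cdots F_n.$$

For $i\ge1$ we have $\sup_jb^{\rm lo}_{i,j}\le\mathrm M_{q_i}(\sup_k|S_kf_i|)$ and $\sum_j|f^{\rm hi}_{i,j}|^2\le N^2\sum_k|\Delta_kf_i|^2$. Hence $\|F_i\|_{L^{p_i}}\lesssim\|f_i\|_{h^{p_i}}$ by (3.2) and (3.1).

For $i=0$, Minkowski's inequality gives $b_{0,j}^{\rm lo}\le\|\varphi\|_{L^1}$. If $j<N$, then $b^{\rm hi}_{0,j}\le1$. If $j\ge N$, then, since $\int\varphi=1$,

$$b_{0,j}^{\rm hi}\le\sup_x\int|\varphi(y)|\,\big\|\sigma_j(x,\cdot)-\sigma_j(x-2^{N-j}y,\cdot)\big\|_{L^2_s}\,dy\lesssim2^{-j(1-\delta)},\tag{5.2}$$

by the fundamental theorem of calculus and (1.1). As $\delta<1$, we get $F_0\lesssim1$. Hölder's inequality now gives

$$\|F\|_{L^p}\lesssim\prod_{i=1}^n\|f_i\|_{h^{p_i}}.\tag{5.3}$$

### 5.2. Summation over $j$

There are three cases.

*Case 1: $\sharp E\ge2$.* In (5.1), apply the Cauchy–Schwarz inequality in $j$ to two of the high factors, and bound each remaining factor by the corresponding $F_i$. This gives $\sum_j|u_j^E|\lesssim F$, and (4.2) follows from (5.3).

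*Case 2: $E=\emptyset$ or $E=\{0\}$.* All the inputs are low, so $u_j^E=0$ for $j<N$. For $j\ge N$, the inputs force $|\vec\xi|\le n\varepsilon2^j<2^{j-2}$, where the symbol vanishes. Thus $u_j^E=0$ for all $j$.

*Case 3: $E=\{i\}$ with $i\ge1$.* The symbol is low, so only $j\ge N$ contribute. The integrand defining $u_j^E$ vanishes unless $2^{j-2}\le|\vec\xi|\le2^j$ and $|\xi_k|\le\varepsilon2^j$ for all $k\ne i$. For such $\vec\xi$ we have $|\xi_i|\ge2^{j-2}-(n-1)\varepsilon2^j$. As a function of $x$, the integrand has frequencies $\eta+\xi_1+\cdots+\xi_n$ with $|\eta|\le\varepsilon2^j$, and

$$2^{j-3}\le2^{j-2}-(2n-1)\varepsilon2^j\le|\eta+\xi_1+\cdots+\xi_n|\le2^j+n\varepsilon2^j\le2^{j+1}.$$

By Fubini's theorem, the bounded continuous function $u_j^E$ has spectrum in this annulus. Moreover, (5.1) gives $(\sum_j|u_j^E|^2)^{1/2}\lesssim F$. So (4.2) follows from Lemma 3.2 and (5.3).

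This completes the proof of Theorem 1.1. □

*Proof of Corollary 1.2.* Normalize the quantity in the statement to be $1$. Regularity in $x$ was used only in (5.2), to show that $(b^{\rm hi}_{0,j})_j\in\ell^2$. Cut the segment from $x$ to $x-2^{N-j}y$ into pieces of length at most $2^{-j}$. This bounds the norm inside the integral in (5.2) by $(1+2^N|y|)\,\omega_j$. Hence $b^{\rm hi}_{0,j}\lesssim\omega_j$ for $j\ge N$, and again $F_0\lesssim1$. □
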